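\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\def\xv{{\bf x}}
\def\kv{{\bf k}}
\def\qv{{\bf q}}
\def\hv{{\bf h}}
\def\Ev{{\bf E}}
\def\Kb{{\overline K}}
\begin{document}
\title{Crumpling without Disclination Unbinding on Fluctuating Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive recursion relations for a $p$-atic membrane in $d$ dimensions that
hold, at large $d$, for arbitrarily strong screening by Gaussian curvature,
up to infinite orientational stiffness. The fixed line of the crinkled phase
turns back where the dielectric constant reaches $2$, and continues as an
unstable branch to the crumpling point of a tethered membrane. A
Kosterlitz-Thouless (KT) point precedes the turning point only if
$p^2>d^3/6$. A hexatic membrane at large $d$ thus crumples with its
disclinations still bound. Its persistence length diverges either with a
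continuously varying exponent or with an essential singularity. We also
prove that the mass term generated by shape fluctuations on a sphere leaves
the thermodynamic limit unchanged and so cannot remove the KT transition.
\end{abstract}
\maketitle

Thermal undulations soften a fluid membrane. Its bending rigidity $\kappa$
falls logarithmically with length scale, and the membrane crumples beyond a
persistence length $\xi_p$~\cite{fluid}. In-plane order opposes this
softening~\cite{NP}. A tethered membrane has a flat phase, which at large
embedding dimension $d$ ends in a continuous crumpling
transition~\cite{DG}. A hexatic membrane with stiffness $K$ has instead a
crinkled phase, described by a line of fixed points~\cite{DGP}. Nelson and
Peliti~\cite{NP} raised the possibility of a crumpling transition for
hexatic membranes. Guitter and Kardar~\cite{GK} distinguished crumpling from
Kosterlitz-Thouless (KT) melting; their estimate of the crumpling line,
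reviewed in Ref.~\cite{PL2}, balances the energy of a buckled disclination
against its entropy.

Park and Lubensky~\cite{PL,PL2} showed that thermally excited Gaussian
curvature screens $K$. They obtained recursion relations for the screened
stiffness $\Kb$, the rigidity $\kappa$, and the disclination fugacity $y$,
in which the crinkled phase always ends by disclination unbinding. Their
calculation requires weak screening, $TK/\kappa^2<1$. They suggested that
the same KT fixed point governs the transition for all finite $K$, with a
separate fixed point at $K=\infty$~\cite{PL2}. Deem and Nelson~\cite{DN}
reached a similar picture on the assumption that the fixed line, known only
at low temperature, does not bend appreciably. A later functional
renormalization group study~\cite{CZ} again found a straight fixed line. To
our knowledge, the flow has not been derived for strong screening. In this
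paper, we derive it in an expansion in $1/d$ that is uniform in $K$, for
general $p$-atic order ($p=6$ for a hexatic).

We find that the fixed line is a parabola in the $(K^{-1},\kappa^{-1})$
plane (Fig.~\ref{fig1}). The known crinkled line is its tangent at the
origin, and its other end is the tethered crumpling point. Half of the
parabola is unstable and describes a line of continuous crumpling
transitions with variable exponents. The two halves meet where the
dielectric constant $K/\Kb$ equals $2$. We calculate the scaling dimension
of a disclination with nonlinear screening, and find that disclinations are
irrelevant at the turning point if $p^2<d^3/6$, and on the entire parabola
if $p^2<d^3/12$. At large $d$, therefore, no part of the boundary of the
hexatic crinkled phase is a KT transition, and $K=\infty$ is a regular
limit. These are results of renormalized perturbation theory. We do not
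claim that the new fixed points control hexatic membranes in $d=3$.

We then turn to a deformable sphere in $d=3$. There, shape fluctuations give
the sine-Gordon field a mass, which was argued to suppress the KT transition
unless $K/\kappa$ is small~\cite{PL,Park}. We prove that in this model the
mass changes the total free energy by at most a multiple of the logarithm of
the radius, for any finite $K/\kappa$.

We measure $\kappa$ and $K$ in units of $T$. Let ${\bf R}(\xv)$ be a
surface in $d$ dimensions with induced metric $g_{ij}$, mean curvature
vector ${\bf H}=\Delta_g{\bf R}$, and Gaussian curvature $S$. Orientational
order gives a Coulomb energy $\frac12K\int\sqrt g\,\rho(-\Delta_g)^{-1}\rho$
to the charge density $\rho=n-S$, where $n$ is the density of disclinations,
each of charge $2\pi s$ with $s=\pm1/p$. The equivalent sine-Gordon
action~\cite{PL} is
\begin{equation}
{\cal L}=\int d^2x\sqrt g\left[\frac{\kappa}{2}{\bf H}^2
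+\frac{1}{2K}g^{ij}\partial_i\phi\,\partial_j\phi+i\phi S
-\frac{2y}{a^2}\cos\frac{2\pi\phi}{p}\right],
\label{action}
\end{equation}
where $a$ is a molecular length. As in Refs.~\cite{PL,PL2}, the measure is
covariant, the renormalized tension is tuned to zero, and $y$ is small.
Self-avoidance, changes of topology, and the anisotropic couplings allowed
at small $p$ are excluded. At $K=\infty$ and $y=0$, the field $\phi$
enforces $S=0$, and Eq.~(\ref{action}) describes an inextensible tethered
membrane. In the Monge gauge, ${\bf R}=(\xv,\hv)$, where $\hv$ has $N=d-2$
components, and $g_{ij}=\delta_{ij}+\partial_i\hv\cdot\partial_j\hv$. The
part of $\sqrt g S$ quadratic in $\hv$ is
\begin{equation}
S_2(\qv)=\frac12\int\frac{d^2k}{(2\pi)^2}\,(\kv\times\qv)^2\,
\hv(\kv)\cdot\hv(\qv-\kv).
\label{S2}
\end{equation}

We begin with $y=0$. The height propagator is $1/\kappa k^4$, and the
polarization bubble is
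\begin{equation}
P(q)=\frac{N}{2\kappa^2}\int\frac{d^2k}{(2\pi)^2}
\frac{(\kv\times\qv)^4}{k^4|\kv+\qv|^4}=\frac{3Nq^2}{32\pi\kappa^2},
\end{equation}
which is $N$ times the result of Ref.~\cite{PL}. The sum of all chains of
bubbles gives the $\phi$ propagator $\Kb/q^2$, with
\begin{equation}
\frac{1}{\Kb}=\frac1K+\frac{3N}{32\pi\kappa^2},\qquad
u\equiv1-\frac{\Kb}{K}=\frac{3N\Kb}{32\pi\kappa^2}.
\label{Kbar}
\end{equation}
The number $u$ is the fraction of a small test charge that is screened by
curvature. It lies between $0$ and $1$, however large $K$ may be.

To classify the remaining graphs we use the large-$N$ counting familiar from
tethered membranes~\cite{DG,LR}. Put $\hv=\hv'/\sqrt\kappa$ and
$\phi=\kappa\phi'/\sqrt N$, and let $B$ stand for any scalar product of two
derivatives of $\hv'$. The action is then $N$ times a function of $B/N$ and
$\phi'/\sqrt N$, so that it has the usual $1/N$ expansion of a vector model.
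The $\phi S_2$ vertex is $iN^{-1/2}\phi'S_2'$, and the screened $\phi'$
propagator is $32\pi u/3q^2$. Every other vertex comes from expanding
$g_{ij}$ and carries additional factors $B/\kappa$, each of order
$\alpha=d/\kappa$. Vertices from the gradient term also contain $1/K$, which
combines with an adjacent propagator to give $1-u\le1$. The expansion
parameters are thus $\alpha$ and $u/N$. They are small for
$\kappa\gg d\gg1$ and any $K$. They are also small at fixed $d$ if $\kappa$
is large and screening is weak.

To first order in these parameters, there are two contributions to the
height self-energy. The first comes from the one-loop graphs of a fluid
membrane, which change $\kappa$ by $-(d/4\pi)\ln(1/ka)$~\cite{fluid}. The
second is the exchange of one screened $\phi$ line,
\begin{equation}
\Sigma(k)=\int\frac{d^2q}{(2\pi)^2}\frac{\Kb}{q^2}
\frac{(\kv\times\qv)^4}{\kappa|\kv+\qv|^4}
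=\frac{3\Kb}{16\pi\kappa}\,k^4\ln\frac{1}{ka}+O(k^4),
\label{sigma}
\end{equation}
where we used the angular average $\langle\sin^4\vartheta\rangle=3/8$.
Relative to $\kappa k^4$, the coefficients of the two logarithms are
$-\alpha/4\pi$ and $2u/N$. They balance at $\kappa\sim d^2/u$, where both
are small. This is why the whole fixed line is accessible to perturbation
theory.

We must next decide whether $K$ or $\Kb$ stays constant as $\kappa$ flows.
Covariance and the shift symmetry of $\phi$ allow only two counterterms
containing $\phi$, namely $\phi S$ and $(\nabla\phi)^2$. The first is absent
because a constant shift $\phi\to\phi+c$ changes the action by exactly
$2\pi i\chi c$, where $\chi$ is the Euler characteristic. The second is also
absent, as found in Ref.~\cite{DGP}. Since our results depend on this fact,
we give an argument that applies to all orders and for any $u$.

Place the membrane on a periodic square of side $L$, with a small tension as
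an infrared regulator. The coefficient of $(\nabla\phi)^2$ at zero
wavenumber is given by the response to a uniform field $\Ev$, imposed by
requiring $\phi-\Ev\cdot\xv$ to be periodic. For each shape, write
$\phi=\phi_E+\tilde\phi$, where $\Delta_g\phi_E=0$ and $\tilde\phi$ is
periodic. The gradient energy has no cross term. The coupling to curvature
is the integral of $d\phi\wedge A$, where $A$ is the spin connection. Any
metric on a torus is $e^{2\sigma}$ times a flat metric $\hat g$, so that
$A=\pm{*d\sigma}$ up to an exact form. The integral of $d\phi_E\wedge A$
therefore vanishes, because $\phi_E$ is harmonic. Finally, the gradient
energy is conformally invariant, and harmonic gradients on a flat torus are
constant. The entire dependence of the action on $\Ev$ is thus
\begin{equation}
\frac{L^2}{2K}\,C^{ij}E_iE_j,\qquad C^{ij}=\sqrt{\hat g}\,\hat g^{ij},
\qquad \det C=1.
\end{equation}
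At each order in perturbation theory, $C$ is a spatial average whose
fluctuations vanish as $L\to\infty$. Its limit is isotropic and has unit
determinant, so it is the unit matrix. (The same mechanism underlies the
duality theorem for two-dimensional conductors~\cite{Keller}.) The response
is exactly $1/K$ for any cutoff, and no counterterm is needed. Hence $K$ is
invariant at $y=0$. The bubble $P(q)$, on the other hand, is a convergent
integral dominated by $k\sim q$. It contains the running rigidity, and so
$\Kb$ runs.

We now include disclinations. Since $\Kb/\kappa$ will be of order $d$,
disclinations may buckle, and linear screening cannot be assumed. A
disclination at the origin inserts $e^{2\pi is\phi(0)}$ and costs a free
energy $\Delta(s)\ln(L/a)$. We find $\Delta(s)$ by a saddle point
calculation, as is done for topological defects in other large-$N$
models~\cite{MS}. For $\alpha\ll1$ and $|s|\ll1$, slopes are small, and the
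integral over $\hv$ is Gaussian. With $\phi=i\psi$, the free energy is
\begin{equation}
F[\psi]=2\pi s\psi(0)-\frac{1}{2K}\int d^2x\,(\nabla\psi)^2
+\frac N2{\rm Tr}\ln(M_\psi M_0^{-1}),
\end{equation}
where $M_\psi$ is the kernel of
$\int d^2x\,[\kappa(\nabla^2h)^2-2\psi S_2]$ for one component $h$. On the
convex set where $M_\psi$ is positive, $F$ is concave. Its stationary point
is thus a maximum and has the rotational and scale symmetry of the problem:
$\psi=\kappa z\ln(L/r)$.

To evaluate the trace, set $t=\ln r$ and $h=r\zeta(t,\vartheta)$. Then
$r\nabla^2h=[(\partial_t+1)^2+\partial_\vartheta^2]\zeta$ and
$\int d^2x\,\psi S_2=\kappa z\int dt\,Q(t)$. Here $Q$ is the curvature
enclosed by a circle of radius $r$,
$$
Q=\frac12\int d\vartheta\,\nabla h\times\partial_\vartheta\nabla h
=\frac12\int d\vartheta\left[(\partial_t\zeta)^2+
(1+\partial_t)\left(\zeta^2-(\partial_\vartheta\zeta)^2\right)\right].
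$$
The total $t$ derivative does not affect the coefficient of $\ln L$. On a
mode $e^{i\omega t+im\vartheta}$, the kernel is therefore
\begin{equation}
M_\psi/\kappa=\omega^4+(2m^2+2-z)\,\omega^2+(m^2-1)(m^2-1+z).
\end{equation}
It is positive for $-3<z<1$, apart from the rigid tilts at $m=\pm1$,
$\omega=0$. Up to a constant,
$\int(d\omega/2\pi)\ln(\omega^4+c_1\omega^2+c_2)=(c_1+2\sqrt{c_2})^{1/2}$.
The term of the trace linear in $z$ is only conditionally convergent in this
basis. It equals $-\int\psi\langle S_2\rangle=0$, and we subtract it. The
remainder converges absolutely, and we obtain
\begin{equation}
\Delta(s)=\max_{-3<z<1}\left[2\pi\kappa sz-\frac{\pi\kappa^2}{K}z^2
+Nf(z)\right],
\label{Delta}
\end{equation}
where
\begin{eqnarray}
f(z)&=&\frac12\sqrt{1-z}+\sqrt{4-z}+\frac{z-5}{2}\nonumber\\
&&+\sum_{m=2}^\infty\left\{\left[4m^2-
\left(\sqrt{m^2-1+z}-\sqrt{m^2-1}\right)^2\right]^{1/2}-2m\right\}.
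\end{eqnarray}

This result can be checked in two limits. Using
$\sum_{m\ge2}[m(m^2-1)]^{-1}=1/4$, we find
$f=-(\frac1{16}+\frac1{64}+\frac1{64})z^2+O(z^3)=-\frac{3}{32}z^2+O(z^3)$.
For small charges the maximum is then at $z=s\Kb/\kappa$, and
\begin{equation}
\Delta(s)=\pi\Kb s^2,\qquad |s|\Kb/\kappa\ll1,
\label{linear}
\end{equation}
with the same $\Kb$ as in Eq.~(\ref{Kbar}). For large charges, $z$ approaches
$1$ or $-3$. The first two terms of Eq.~(\ref{Delta}) then give
$2\pi\kappa s-\pi\kappa^2/K$ and $6\pi\kappa|s|-9\pi\kappa^2/K$, the
small-slope energies of the cone and the saddle~\cite{DN}. Because $f'$
diverges at both ends of the interval, thermal fluctuations turn the
buckling transition into a smooth crossover. We will also use two
monotonicity properties. As a maximum of linear functions, $\Delta$ is convex
in $s$ with its minimum at $s=0$, so it increases with $|s|$. It also
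increases with $\kappa$, as one sees by holding $\kappa z$ fixed and noting
that $f$ is concave with its maximum at $z=0$.

When $p$ is of order one, slopes are not small. The energy of a defect, of
order $\kappa$, then dominates its fluctuation entropy, of order $N$, and
the classical cone suffices. Consider the cone over a closed curve $\gamma$
of length $\lambda$ on the unit sphere, parametrized by arc length. Per unit
$\ln r$, its Coulomb energy is $K[2\pi(1-s)-\lambda]^2/2\lambda$~\cite{DN}.
In any dimension, Wirtinger's inequality bounds its bending energy:
$$
\frac\kappa2\oint\left(|\gamma''|^2-1\right)\ge
\frac\kappa2\left(\frac{4\pi^2}{\lambda}-\lambda\right),
$$
with equality for a circle. For $K\gg\kappa$ and $p\ge2$, we have
$\lambda=2\pi(1-s)$ and
\begin{equation}
\Delta(1/p)\simeq\pi\kappa\,\frac{2p-1}{p(p-1)},
\label{cone}
\end{equation}
which for $p=6$ is the known value $11\pi\kappa/30$~\cite{SN}. The energy of
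a negative disclination is nonnegative, and both energies increase with
$\kappa$ at fixed $K$.

By charge neutrality, only the product $y^2=y_+y_-$ of the two fugacities
enters the partition function~\cite{PL2}. The scaling of $y$ is therefore
set by $\Delta_p=\frac12[\Delta(1/p)+\Delta(-1/p)]$. Where $y$ is close to
marginal, Eq.~(\ref{linear}) will apply, and $\phi$ is Gaussian to leading
order. Neutral pairs then add the usual term~\cite{KT},
$(4\pi^3/p^2)y^2q^2\int(dr/a)(r/a)^{3-2\Delta_p}$, to the inverse $\phi$
propagator. The contribution of small pairs is local and renormalizes
$K^{-1}$. Where $y$ is strongly irrelevant, pairs only shift $K$ and
$\kappa$ by finite amounts. At length scale $ae^l$, the recursion relations
are thus
\begin{eqnarray}
\frac{dK^{-1}}{dl}&=&\frac{4\pi^3}{p^2}\,y^2,\label{rec1}\\
\frac{dy}{dl}&=&(2-\Delta_p)\,y,\label{rec2}\\
\frac{d\kappa}{dl}&=&-\frac{d}{4\pi}+\frac{3}{16\pi\kappa}
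\left(\frac1K+\frac{3N}{32\pi\kappa^2}\right)^{-1}.\label{rec3}
\end{eqnarray}
The corrections to Eq.~(\ref{rec3}) are smaller than the terms kept by
factors of $\alpha$, $u/N$, or $y^2$, uniformly in $K$. For $d=3$ and
$u\to0$, we recover the relations of Refs.~\cite{PL,PL2}. Those relations
hold $\Kb$ fixed at $y=0$, whereas ours give
$d\ln\Kb/dl=2u\,d\ln\kappa/dl$. This term is negligible for weak screening.
For $u$ of order one, it changes the topology of the flow.

To find the fixed points, we introduce
$$
\kappa_0=\frac{dN}{8\pi},\qquad K_0=\frac{d^2N}{6\pi},\qquad
b=\frac{\kappa}{\kappa_0},\qquad w=\frac{K_0}{K}.
$$
Then $u=1/(1+wb^2)$. At $y=0$, $w$ is constant, and Eq.~(\ref{rec3}) becomes
\begin{equation}
\frac{db}{dl}=\frac2N\left(\frac{b}{1+wb^2}-1\right).
\label{flow}
\end{equation}
The fixed points obey $b=1/u$, or
\begin{equation}
\kappa^*=\frac{\kappa_0}{u},\qquad \Kb^*=\frac{K_0}{u},\qquad
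K=\frac{K_0}{u(1-u)},\qquad 0<u\le1.
\label{line}
\end{equation}
This is the parabola in Fig.~\ref{fig1}. Along it, $\Kb/\kappa=4d/3$ and
$\alpha=8\pi u/N$, so that the expansion is controlled everywhere on it when
$d$ is large. Differentiating Eq.~(\ref{flow}) gives the eigenvalue
$\lambda_\kappa$ of a perturbation in $\kappa$. The fractal dimension $d_F$
follows from the relative excess area
$\frac12\langle(\nabla\hv)^2\rangle=N\,dl/4\pi\kappa$ stored in a shell of
modes of width $dl$. The results are
\begin{equation}
\lambda_\kappa=\frac2N\,u(2u-1),\qquad d_F=2+\frac{2u}{d}.
\label{exponents}
\end{equation}

For $K>K_c=4K_0$ there are two fixed points, at
$u_\pm=\frac12(1\pm\sqrt{1-K_c/K})$. The one at $u_-$ is stable and
describes the crinkled phase. The one at $u_+$ is unstable and bounds its
basin of attraction. They annihilate at $K=K_c$, where $u=1/2$. For $K<K_c$,
or for $\kappa<\kappa_0/u_+$, the rigidity decreases until it is of order
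$d$. As usual, we identify this runaway flow with the crumpled phase. The
turning point is nondegenerate: there the first $w$ derivative and the second
$b$ derivative of Eq.~(\ref{flow}) are nonzero. Since $K$ is exactly
invariant, higher orders in $1/d$ can displace this point but cannot remove
it.

Both ends of the parabola agree with earlier, independent calculations. For
$u\to0$, Eqs.~(\ref{line}) and (\ref{exponents}) give $\kappa^*=3K/4d$ and
$d_F=2+d(d-2)/3\pi K$, as in Refs.~\cite{DGP,CZ}. At $u=1$, they give
$d_F=2+2/d$, the dimension of a tethered membrane at its crumpling
transition to order $1/d$~\cite{DG}. In addition, for $K=\infty$ and
$b\gg1$, Eq.~(\ref{flow}) gives $\kappa\sim e^{\eta l}$ with the flat-phase
exponent $\eta=2/N$~\cite{DG,LR}.

We next test these fixed points against disclinations. For $p\gg d$,
Eq.~(\ref{linear}) holds on the fixed line and gives
\begin{equation}
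\Delta_p=\frac{2u_p}{u},\qquad u_p=\frac{d^2(d-2)}{12p^2}.
\label{up}
\end{equation}
Disclinations are irrelevant for $u<u_p$. They are marginal only for
$p\gtrsim d^{3/2}$, which is within the range of Eq.~(\ref{linear}). By the
monotonicity in $|s|$, they remain irrelevant as $p$ is lowered into the
nonlinear regime $p\lesssim d$. For $p$ of order one, Eq.~(\ref{cone}) shows
that $\Delta_p$ is at least of order $d^2$.

If $u_p>1$, which includes hexatic order at large $d$, disclinations are
irrelevant on the whole parabola. Because $\Delta_p$ increases with
$\kappa$, they are irrelevant throughout the region $K\ge K_c$,
$\kappa\ge\kappa_0/u_+$. A small fugacity then decays along every trajectory
in the crinkled phase or on its boundary, and only shifts the boundary
slightly. Under the weaker condition $u_p>1/2$, the stable branch still
reaches the turning point. The long-wavelength stiffness $K_R=\Kb^*$ of the
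crinkled phase and its dielectric constant then obey
\begin{equation}
K_R\ge\frac{d^2(d-2)}{3\pi},\qquad \frac{K}{K_R}\le2,
\label{jump}
\end{equation}
with equality at $K=K_c$. Here $K$ includes the finite renormalization by
bound pairs. The smallest possible stiffness is thus independent of $p$ and
exceeds the universal KT value $2p^2/\pi$~\cite{KT} by the factor $2u_p$.

If $u_p<1$, the parabola contains a point where $y$ is marginal. Near it we
put $x=1-\Delta_p/2\simeq(u-u_p)/u_p$. For $u_p\ne1/2$, the eigenvalue
$\lambda_\kappa$ is nonzero, and on the center manifold $b$ follows the fixed
line up to terms of order $y^2$. There $w=u(1-u)$, while Eq.~(\ref{rec1})
reads $dw/dl=8\pi^2u_py^2$. To leading order,
\begin{equation}
\frac{dx}{dl}=\frac{8\pi^2}{1-2u_p}\,y^2,\qquad \frac{dy}{dl}=2xy.
\label{local}
\end{equation}
For $u_p<1/2$, these are KT flows, and the crinkled line ends by
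disclination unbinding as in Ref.~\cite{PL}. For $1/2<u_p<1$, the marginal
point lies on the unstable branch, and Eq.~(\ref{local}) describes flows
within the critical surface. The sign of the first equation is reversed, and
the trajectories are the ellipses $x^2+4\pi^2y^2/(2u_p-1)={\rm const}$. A
weakly relevant fugacity grows and then returns to zero, at a crumpling fixed
point with $u<u_p$. The reason is that pairs lower $K$, which moves the
critical point to larger $\kappa$ and so raises $\Kb$. Such flows are known
for the sine-Gordon model with imaginary fugacity~\cite{FSZ}. Here they occur
with positive Boltzmann weights.

We can now calculate the persistence length near the transitions at which $y$
is irrelevant. Integrating Eq.~(\ref{flow}) from the initial value $b$ down
to $b'\sim1/d\simeq0$ gives
\begin{equation}
\ln\frac{\xi_p}{a}=\frac N2\int_0^b db'\,\frac{1+wb'^2}{1-b'+wb'^2}.
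\end{equation}
For $w\to\infty$, this is the fluid result $4\pi\kappa/d$. For $K>K_c$, the
integral diverges logarithmically as $\kappa$ increases to
$\kappa_c=\kappa_0/u_+$, and
\begin{equation}
\xi_p\sim(\kappa_c-\kappa)^{-\nu},\qquad \nu=\frac{d}{2u_+(2u_+-1)}
\label{nu}
\end{equation}
to leading order in $1/d$. The exponent varies continuously from $d/2$ at
$K=\infty$ to infinity at $K=K_c$. For $\kappa>2\kappa_0$, the transition
occurs instead as $K$ increases to $K_c$. Near $b'=2$, the integrand is then
$2/[\frac14(b'-2)^2+4w-1]$, and
\begin{equation}
\ln\frac{\xi_p}{a}\simeq\frac{2\pi d}{\sqrt{K_c/K-1}}.
\label{essential}
\end{equation}
This singularity has the KT form, but it is present at $y=0$. It is the
generic consequence of the annihilation of two fixed points~\cite{merge}. If
the temperature is varied at a fixed ratio $K/\kappa$, the product
$wb=4d\kappa/3K$ is constant. Since $wb=1-u$ on the fixed line,
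Eq.~(\ref{essential}) applies for $K/\kappa<8d/3$, and Eq.~(\ref{nu}) applies
for $K/\kappa>8d/3$ with $u_+=1-4d\kappa/3K$.

For a hexatic membrane in three dimensions, Eq.~(\ref{up}) gives $u_p=1/48$.
The KT point then lies well within the regime of weak screening, which
supports the assumption of Ref.~\cite{DN} that the fixed line is nearly
straight up to that point. Taken literally, the condition $u_p>1/2$ is met
by hexatics for $d\ge7$. This last figure is an extrapolation, since we have
not calculated the next order in $1/d$.

Finally, we consider a deformable sphere of radius $R_0$ in $d=3$.
Integrating out harmonic shape fluctuations replaces $\ell(\ell+1)$ in the
action for the spherical harmonic $\phi_{\ell m}$ by
$\ell(\ell+1)+K/\kappa$~\cite{PL,Park}. We allow arbitrary masses
$0\le\mu_\ell\le\mu$ for $1\le\ell\le\Lambda$, where $\Lambda\sim R_0/a$ is
the cutoff. The $\ell=0$ mode enforces the topological constraint on the
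numbers $J_\pm$ of disclinations. With $Y=4\pi yR_0^2/a^2$, the partition
function of the disclinations is
\begin{equation}
Z_\mu=\sum_{J_+-J_-=2p}\frac{Y^{J_++J_-}}{J_+!\,J_-!}
\left\langle\exp\left[-\frac K2\sum_{\ell=1}^{\Lambda}\sum_m
\frac{|n_{\ell m}|^2}{\ell(\ell+1)+\mu_\ell^2}\right]\right\rangle,
\label{Zmu}
\end{equation}
where the average is over independent uniform positions on the unit sphere.
The rigid sphere is described by $Z_0$. In sine-Gordon form,
\begin{equation}
Z_\mu=\left\langle e^{-2ip\omega}\exp\left[2Y\int\frac{d\Omega}{4\pi}
\cos\left(\frac{2\pi\phi}{p}+\omega\right)\right]\right\rangle_{\phi,\omega},
\label{ZSG}
\end{equation}
where $\omega$ is a uniform angle and the $\phi_{\ell m}$ are Gaussian with
variance $K/[\ell(\ell+1)+\mu_\ell^2]$. Let $Z_\mu'$ be the partition
function with $J_+=J_-$, which is Eq.~(\ref{ZSG}) without the phase factor,
and let
$$
G=\sum_{\ell=1}^\Lambda\frac{2\ell+1}{\ell(\ell+1)}=2\ln\Lambda+O(1).
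$$

We compare $Z_\mu$ with $Z_0$ in four steps. First, $Z_0\le Z_\mu$ term by
term in Eq.~(\ref{Zmu}). Second, $Z_\mu\le Z'_\mu$, by taking the modulus in
Eq.~(\ref{ZSG}). Third, the ratio of the massive to the massless Gaussian
density is at most
$\prod_\ell[1+\mu^2/\ell(\ell+1)]^{\ell+1/2}\le e^{\mu^2G/2}$. Since the
integrand of $Z'_\mu$ is positive, $Z'_\mu\le e^{\mu^2G/2}Z'_0$. Fourth, we
obtain $Z_0$ from $Z'_0$ by adding $2p$ positive disclinations at random to
a neutral configuration with $J$ pairs. The Coulomb potential has zero mean
on the sphere, so the average energy added is the total self-energy
$\pi KG/p$. The prefactor in Eq.~(\ref{Zmu}) is multiplied by
$Y^{2p}J!/(J+2p)!\ge[Y/(J+2p)]^{2p}$, and this bound is convex in $J$.
Moreover, $\langle J\rangle=\frac12Y\partial_Y\ln Z_0'\le Y$, because the
cosine is at most one. Jensen's inequality, applied to the added positions
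and then to $J$, gives $Z_0\ge Z_0'\,e^{-\pi KG/p}(1+2p/Y)^{-2p}$. Combining
these steps, we obtain
\begin{equation}
0\le\ln\frac{Z_\mu}{Z_0}\le\left(\frac{\mu^2}{2}+\frac{\pi K}{p}\right)G
+2p\ln\left(1+\frac{2p}{Y}\right).
\label{bound}
\end{equation}

Equation (\ref{bound}) holds for all positive $K$ and $y$ and all $\mu$. The
free energies per unit area of the disclination gas on the deformable and
rigid spheres differ by $O(R_0^{-2}\ln R_0)$. They therefore have the same
thermodynamic limit, and the KT singularity of the rigid sphere~\cite{OT}
survives in this model for every finite $K/\kappa$. The analogy with a
superconducting film fails because the screening length, identified in
Ref.~\cite{Park} as $R_0/\mu$, grows in proportion to the size of the system.
On scales well below this length, the effects of shape fluctuations are
those of the anharmonic couplings contained in
Eqs.~(\ref{rec1}) to (\ref{rec3}).

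\begin{figure}[h]
\centering
\setlength{\unitlength}{1.2pt}
\begin{picture}(260,185)
\put(20,20){\vector(1,0){200}}
\put(20,20){\vector(0,1){150}}
\put(224,17){$K_0/K$}
\put(8,174){$\kappa_0/\kappa$}
\put(132,7){$1/4$}
\put(9,137){$1$}
\put(9,9){O}
\put(145,77){A}
\put(24,144){B}
\qbezier[35](140,80)(140,110)(20,140)
\multiput(140,20)(0,6){10}{\line(0,1){3}}
\put(80,105){\vector(0,-1){50}}
\put(116,25){\vector(0,1){20}}
\put(80,130){\vector(0,1){25}}
\put(180,50){\vector(0,1){60}}
\put(30,77){crinkled}
\put(140,135){crumpled}
\put(140,80){\circle*{4}}
\put(20,140){\circle*{4}}
\thicklines
\qbezier(20,20)(140,50)(140,80)
\end{picture}
\caption{Flows of Eq.~(\protect\ref{flow}). The stable branch OA (solid)
describes the crinkled phase. The unstable branch AB (dotted) is a line of
crumpling transitions obeying Eq.~(\protect\ref{nu}) and ends at the tethered
crumpling point B. The dashed boundary flows to A and obeys
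Eq.~(\protect\ref{essential}). Disclinations are irrelevant on the part of
the parabola with $\kappa_0/\kappa<u_p$, which for a hexatic at large $d$ is
all of it.}
\label{fig1}
\end{figure}
\end{document}
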